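\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\Sine}{\operatorname{Sine}_\beta}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The rate of convergence of Hermite $\beta$ corners\\ to the bead process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Najnudel and Vir\'ag proved that the Hermite $\beta$ corners process converges weakly, in the bulk, to a bead process built on $\Sine$. We show that the convergence holds in total variation, on windows whose width and number of lines both grow with the dimension $n$, and we find its rate. For every $\beta>0$ and $n^\epsilon\le R\le\sqrt n$, the distance on a window of width $R$ with $R$ lines is of exact order $R^2/n+(R/n)^{2/\beta}$. In particular, the two processes can be coupled so as to coincide on the window with probability tending to one if and only if $R=o(\sqrt n)$.
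\end{abstract}

\section{Introduction}

The bead process of Boutillier \cite{Bou} is a random family of interlacing configurations on the lines of $\R\times\mathbb Z$. It describes the bulk eigenvalues of consecutive minors of the Gaussian Unitary Ensemble \cite{ANvM}. Najnudel and Vir\'ag \cite{NV} have extended it to every $\beta>0$. Their process is a stationary Markov chain. Each line $(\lambda_j)$ is a $\Sine$ process \cite{VV} of intensity $1/2\pi$, and the next line is a level set of $\sum_j\gamma_j/(\lambda_j-z)$, where the $\beta\gamma_j/4$ are independent gamma variables of parameter $\beta/2$.

The part of the minors is now played by the Hermite $\beta$ corners $(\lambda^{(N)})_{N\ge1}$ of Gorin and Shkolnikov \cite{GS}. The row $\lambda^{(N)}$ is a Gaussian beta ensemble, with density proportional to $e^{-\beta\sum\lambda_j^2/4}\prod_{i<j}|\lambda_i-\lambda_j|^\beta$. Given this row and the later ones, $\lambda^{(N-1)}$ is the zero set of $\sum_j\gamma_j/(\lambda^{(N)}_j-z)$; see \cite[Chapter 4]{For}. For $\alpha\in(-2,2)$, put
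$$\Xi_n=\Big\{\Big(\sqrt{n(4-\alpha^2)}\,\big(\lambda^{(n+k)}_j-\alpha\sqrt n\big),\,k\Big):\ k\ge0,\ 1\le j\le n+k\Big\}.$$
The main theorem of \cite{NV} states that $\Xi_n$ converges in law, for the locally weak topology, to the bead process $\cB$ with level $-\alpha/\sqrt{4-\alpha^2}$. It concerns a fixed window, and it leaves three questions open:
\begin{itemize}
\item Can $\Xi_n$ and $\cB$ be coupled so that their points in a window are exactly the same?
\item How many lines, and how many points on each line, may the window contain?
\item How large is the error?
\end{itemize}
Let $d_n(R)$ be the total variation distance between the restrictions of $\Xi_n$ and $\cB$ to $(-R,R)\times\{0,\dots,\lfloor R\rfloor\}$. We prove in Theorem \ref{main} that for all $\beta>0$ and $\epsilon>0$,
\begin{equation}\label{rate}
c\left(\frac{R^2}{n}+\Big(\frac Rn\Big)^{2/\beta}\right)\le d_n(R)\le C\left(\frac{R^2}{n}+\Big(\frac Rn\Big)^{2/\beta}\right),\qquad n^\epsilon\le R\le\sqrt n,
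\end{equation}
when $n$ is large. Thus $d_n(R)\to0$ exactly when $R=o(\sqrt n)$, and the coupled part of the array may contain any number $o(n)$ of points. For a fixed window we get $d_n(R)=O(n^{-\min(1,2/\beta)+\epsilon})$. In that case we do not remove the $\epsilon$, and we prove no lower bound.

The two terms of \eqref{rate} have different origins. After $R$ lines, the density has changed by a proportion of order $R/n$. This moves a smooth count of the points in the window by $R^2/n$, whereas its fluctuations are bounded. The second term is a trace of crystalline order: the position of the points with respect to the window has only a logarithmic variance.

To our knowledge, no rate was available for the corners process with general $\beta$. Huang \cite{H} extended the weak convergence to the minors of Wigner matrices. On a single line, Bourgade and Huang \cite{BH} identify bulk limits from the loop equations, and Valk\'o and Vir\'ag \cite{VV2} have a quantitative coupling of $\Sine$ with the circular ensemble. For $\beta=2$ and $\alpha=0$, Cai and Taljan \cite{CT} bound the Wasserstein distance between the point counts by $CR^{10}/n$. The exponent $2/\beta$ appears, for even $\beta$, in the oscillating correction to the density found by Desrosiers and Forrester \cite{DF}.

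The paper proceeds as follows.

In Section 2, we set the notation and attach a Stieltjes Markov chain to a finite configuration.

In Section 3, we bound the response of $R$ lines of this chain to a variation of its initial row, without any logarithmic loss. This is the main step. Differentiating an eigenvalue dynamics with its noise held fixed goes back to Bourgade, Erd\H os, Yau and Yin \cite{BEYY}, and Bao and Xu \cite{BX} use such a coupling for the corners at the edge. Our function $U$ is adapted from an observable of Bourgade \cite{Bo}. We turn the variation into a change of the gamma weights and integrate by parts, as in Bismut's formula.

In Section 4, we join the dimensions $N$ and $N-1$ through the spiked ensembles of Bloemendal and Vir\'ag \cite{BV}. We show that this path acts on the law of the points as an explicit smooth transport. For the use of transport in beta ensembles, see \cite{BFG}.

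In Section 5, we estimate the lack of translation invariance of $\Xi_n$ by the complex translation method of McBryan and Spencer \cite{MS}. Real localized translations are used for the log-gas by Chabredier and Lebl\'e \cite{CL}.

In Section 6, we prove \eqref{rate}. The theorem of \cite{NV} is used there to identify the limit.

\section{Finite Stieltjes Markov chains}

We put $\theta=\beta/2$ and we fix $\alpha_0\in(0,2)$ and $\epsilon\in(0,1/4]$. We assume that $|\alpha|\le\alpha_0$, that $n$ is large and that $n^\epsilon\le R\le\sqrt n$. We set
$$K=\lfloor R\rfloor,\qquad r=C_0R,\qquad \zeta=ir,\qquad \Delta=n^{\epsilon/10},\qquad \ell=n/\Delta,\qquad M_1=\lceil10/\epsilon\rceil,$$
where $C_0$ is a large constant depending on $\alpha_0$. The constants in $O$, $\lesssim$ and $\asymp$ depend on $\beta,\alpha_0,\epsilon$ and on fixed auxiliary functions, but never on the test function $F$ below. A quantity is \emph{negligible} if it is $O(n^{-D})$ for every $D$. We write $\psi[s,s']=(\psi(s)-\psi(s'))/(s-s')$, and $V(t)=\prod_{i<j}|t_i-t_j|$.

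Until Section 6, all points are multiplied by $\sqrt n$, and $n\le N\le3n$. The row with $N$ points then has density proportional to $V(t)^\beta e^{-\theta|t|^2/2n}$, and the corresponding semicircle density is
$$\varrho_N(s)=\frac1{2\pi n}\sqrt{(4nN-s^2)_+}.$$
The \emph{bulk} is the interval $|x|\le(1+\alpha_0/2)\sqrt{nN}$. We fix $c_0\in(0,1/4)$ such that $\varrho_N\gtrsim1$ within distance $4c_0n$ of the bulk. The \emph{discrepancy} of a configuration $t$ of $N$ distinct points is $\sup_s|\operatorname{Card}\{j:t_j\le s\}-\int_{-\infty}^s\varrho_N|$. The rigidity theorem \cite[Theorem 2.4]{BEY}, valid for all $\beta>0$, implies that the Gaussian beta ensemble has discrepancy at most $\Delta$, except with negligible probability. We call $t$ \emph{regular} if its discrepancy is at most $5\Delta$.

\begin{lemma}\label{regular}
Let $t$ be regular, let $x$ be in the bulk, and put $s_j=t_j-x$.

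(a) There are $O(L)$ points $s_j$ in $[-L,L]$ if $L\ge r$, and $\asymp L$ points in $[L,2L)$ if $r\le L\le c_0n$. This remains true after at most $K$ interlacing steps.

(b) If $|p(s)|+(n+|s|)|p'(s)|\lesssim1$ and $|z-\zeta|\le r/2$, then $\sum_jp(s_j)/(s_j-z)=O(1)$.

(c) Let $f\in C_c^\infty$ be fixed, with vanishing moments of orders $1,\dots,M_1$. If $p^{(i)}=O(n^{-i})$ for all $i\ge0$, then $\sum_jf(s_j/\ell)p(s_j)=\ell\,p(0)\varrho_N(x)\int f+O(\Delta)$.
\end{lemma}

\begin{proof}
An interlacing step changes the number of points of an interval by at most one, and $K\le r/C_0$. This gives (a). Replacing a sum $\sum g(s_j)$ by $\int g(s)\varrho_N(x+s)\,ds$ costs at most $5\Delta\int|g'|$. The integral in (b) is bounded, as one sees by subtracting $p(0)\varrho_N(x)$ from the numerator on $[-c_0n,c_0n]$. In (c), the Taylor expansion of $p(s)\varrho_N(x+s)$ leaves a remainder $O(\ell(\ell/n)^{M_1+1})=O(1)$.
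\end{proof}

A \emph{test function} is a function of a configuration in $\R\times\{0,\dots,K\}$ of the form $F=f(X_1,\dots,X_m)$, where $|f|\le1$, $f$ is smooth with bounded derivatives, and each $X_i$ is the sum of a function of $C_c^\infty(-2R,2R)$ over the points of one line.

For a finite configuration $t$ and $h\in\R$, let $t^0=t$, and let $t^{k+1}$ be the zero set of
$$S(z)=\sum_j\frac{w_j}{t_j^k-z}-h.$$
The weights $w_j$ are independent gamma variables of shape $\theta$ and mean one, renewed at each step. We put $\sigma t^k$ on the line $K-k$, and we denote by $G(t,\sigma,h)$ the expectation of $F$ for the resulting array. If $t$ is the row with $n+K$ points, then
\begin{equation}\label{corners}
\E F(\Xi_n)=\E\,G\big(t-\alpha n,\sqrt{4-\alpha^2},0\big).
\end{equation}
The parameter $\sigma$ will stay in a compact subset of $(0,\infty)$ which depends only on $\alpha_0$. We take $C_0$ large enough that $2R/\sigma\le r/4$.

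For $h\ne0$, the row $t^{k+1}$ is the spectrum of $\operatorname{diag}(t^k)-h^{-1}(\sqrt{w_iw_j})_{i,j}$. Hence $F$ is a smooth function of $(t,\sigma,h,\log w)$. Its first derivatives in $t$ and $\sigma$ are bounded. The other first derivatives are bounded by polynomials in the weights, locally uniformly in $h\neq0$. By Hurwitz's theorem, $G$ is continuous at $h=0$, and a point of $t$ which goes to infinity disappears in the limit. Finally $G(ct,\sigma/c,h/c)=G(t,\sigma,h)$. With the notation
$$\partial_{u,\dot h}G=\sum_ju_j\,\partial_{t_j}G+\dot h\,\partial_hG,$$
this gives
\begin{equation}\label{scaling}
\sigma\,\partial_\sigma G=\partial_{t,-h}G .
\end{equation}

\section{Response of the chain to its initial data}

In this section $h\ne0$, and $t$ has $N$ points and satisfies Lemma \ref{regular}(a) with $x=0$. We first study one step $\lambda=t^k$, $\mu=t^{k+1}$, conditionally on the past. Note that $\sum_j|\lambda_j-\zeta|^{-2p}\lesssim r^{1-2p}$ for $p\ge1$.

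We give the velocity $u_j$ to $\lambda_j$ and the velocity $\dot h$ to $h$, and we put
$$U(z)=\dot h+\sum_j\frac{u_j}{(\lambda_j-z)^2},\qquad |u|_p^2=\sum_j\frac{u_j^2}{|\lambda_j-\zeta|^{2p}},$$
$$\cN^2=\cN(u,\dot h)^2=r^3|u|_4^2+|u|_3^2+n^{-2}|u|_2^2+r^{-2}\sum_{i=0}^2|r^iU^{(i)}(\zeta)|^2 .$$
We also move the weights, with velocities $w_j\xi_j(w)$. The vector field $\xi$ acts on functions by $\xi f=\sum_j\xi_jw_j\partial_{w_j}f$, and
\begin{equation}\label{ibp}
\E[\xi f]=-\E[f\dv\xi],\qquad \dv\xi=\sum_j\big(w_j\partial_{w_j}\xi_j-\theta(w_j-1)\xi_j\big).
\end{equation}
The velocity of $S(z)$ is
$$D(z)=-\dot h-\sum_j\frac{w_ju_j}{(\lambda_j-z)^2}+\sum_j\frac{w_j\xi_j}{\lambda_j-z},$$
and that of $\mu_i$ is $u_i^+=-w_i^*D(\mu_i)$, where $w_i^*=1/S'(\mu_i)>0$. Let $U^+$ and $\cN^+$ be associated with $(\mu,u^+,\dot h)$. From $S(z)=-h\prod_i(\mu_i-z)/\prod_j(\lambda_j-z)$, we get
\begin{equation}\label{dual}
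-\frac1{S(z)}=\frac1h+\sum_i\frac{w_i^*}{\mu_i-z},\qquad U^+-U=(D/S)' .
\end{equation}
The matrix $O_{ij}=\sqrt{w_i^*w_j}/(\lambda_j-\mu_i)$ is orthogonal, since its rows are the unit eigenvectors of the rank one perturbation above. So $P_{ij}=O_{ij}^2$ is doubly stochastic.

We write $Z\prec B$ if the $L^s$ norm of $Z$ with respect to the weights is $O(B)$ for each fixed $s$. If $Z$ depends on a non-real $z$ with $|z|\le2r$, we allow in addition a fixed power of $2r/|\Im z|$. By the Marcinkiewicz--Zygmund inequality, $\sum b_j(w_j-1)\prec\|b\|_{\ell^2}$. The points of $[r,2r)$ give a lower bound for $|\Im S(z)|$, and so $1/S(z)\prec1$. We denote by $\cA$ the vector field with components $1/(\lambda_j-z)$.

The weights of the distant points create in $D$ a noise which is not controlled by $r\cN$. We remove it, scale after scale, by a motion which preserves the law of the weights.

\begin{lemma}\label{null}
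There is a vector field $\xi$, with $\dv\xi=0$ and $\xi_j=0$ for $|\lambda_j|<r$, such that
\begin{equation}\label{xibound}
\sum_jw_j\xi_j^2\left(\frac{r^3}{|\lambda_j-\zeta|^6}+\frac1{|\lambda_j-\zeta|^4}+\frac{1}{n^2|\lambda_j-\zeta|^2}\right)\prec\cN^2,
\end{equation}
\begin{equation}\label{Dbound}
D(z)\prec r\cN,\qquad \cA D(z)\prec\sqrt r\,\cN .
\end{equation}
\end{lemma}

\begin{proof}
Let $L_m=2^mr$, and let $M$ be the last index with $L_M\le c_0n$. The blocks are $I_m=\{j:L_m\le|\lambda_j|<L_{m+1}\}$ for $0\le m<M$, and $I_M=\{j:|\lambda_j|\ge L_M\}$. Let $J_m=\{j:L_m\le\lambda_j<2L_m\}\subset I_m$. Both $I_m$ and $J_m$ have $\asymp L_m$ elements. Put
$$T=\sum_{|\lambda_j|\ge r}\frac{w_j}{\lambda_j},\qquad T_m=\sum_{j\in J_m}\frac{w_j}{\lambda_j},\qquad Q=\sum_{|\lambda_j|\ge r}\frac{z\,w_j}{\lambda_j(\lambda_j-z)} .$$
Then $T_m\prec1$ and $1/T_m\prec1$. We define vector fields $X_m,Y_m,Z_m$ and functions $\kappa_m$ by
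$$X_m=\Big(\frac{u_j}{\lambda_j^2}\mathbf 1_{j\in I_m}\Big)_j,\qquad Y_m=\frac{\mathbf 1_{J_m}}{T_m},\qquad\kappa_m=\sum_{i>m}X_iT,\qquad Z_m=X_m+\kappa_mY_m,$$
and we set
$$V_m=(\dv Z_m)Y_{m-1}-(\dv Y_{m-1})Z_m,\qquad\xi=-\theta^{-1}\sum_{m=1}^MV_m .$$
The field $Y_{m-1}$ involves only the block $m-1$, and $Z_m$ only the blocks of index at least $m$. Therefore $\dv V_m=0$. Since $Y_mT=1$ and $Z_mT=\kappa_{m-1}$,
$$V_mT=\dv X_m+\kappa_m\dv Y_m-\kappa_{m-1}\dv Y_{m-1}.$$
We sum over $m$, using $\kappa_M=0$ and $\xi S(z)=\xi T+\xi Q$, and we obtain
\begin{equation}\label{Dformula}
D(z)=-U(z)-\sum_j(w_j-1)u_j\left(\frac1{(\lambda_j-z)^2}-\frac{\mathbf 1_{|\lambda_j|\ge2r}}{\lambda_j^2}\right)+\frac{\kappa_0\dv Y_0}\theta+\xi Q .
\end{equation}

Let $b_m=\|X_m\|_{\ell^2}/L_m$. Then $\sum b_m^2\lesssim|u|_3^2+n^{-2}|u|_2^2\le\cN^2$. Hence the numbers
$$a_m=2^{-m/2}\cN+\sum_{i\le m}2^{-(m-i)/2}b_i$$
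satisfy $\sum a_m^2\lesssim\cN^2$. By the Cauchy--Schwarz inequality, $\E\kappa_0=U'(\zeta)/2+O(\sqrt r\,|u|_3)$ and $|\E X_iT|\lesssim\sqrt{L_i}\,b_i$. Moreover $\kappa_m-\E\kappa_m\prec|u|_3$. This proves the first of the following bounds, and the others are direct:
\begin{gather*}
\kappa_m\prec\sqrt{L_m}\,a_m,\qquad\dv X_m\prec L_ma_m,\qquad T_m\dv Y_m=-1-\theta\sum_{J_m}(w_j-1)\prec\sqrt{L_m},\\
T_m\,Y_mQ\prec r/L_m,\qquad X_mQ\prec ra_m/\sqrt{L_m}.
\end{gather*}
It follows that $\sum_jw_jV_{m,j}^2\prec L_m^3a_m^2$ and $V_mQ\prec ra_m$. As $V_m$ is carried by $I_{m-1}\cup I_m$, we get \eqref{xibound}.

The variable $V_mQ$ depends on the blocks of index at least $m-1$, and it is centered given the blocks of index larger than $m$. The terms with $m$ even, in decreasing order, are thus martingale differences, and so are those with $m$ odd. Burkholder's inequality gives $\xi Q\prec r\cN$. The second and third terms of \eqref{Dformula} are $\prec r|u|_3$ and $\prec ra_0$ respectively. The Taylor expansion of $U$ at $\zeta$ to order two has remainder $\prec r^3\sum|u_j||\lambda_j-\zeta|^{-5}\lesssim r^{5/2}|u|_4$. Altogether $D(z)\prec r\cN$.

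Finally, the five quantities in the last display are affine in the weights, and so is $T_m$. If $Z$ is affine and involves only points with $|\lambda_j-\zeta|\gtrsim L\ge r$, then the Cauchy--Schwarz inequality gives $\cA Z\prec L^{-1/2}(\operatorname{Var}Z)^{1/2}$. By the Leibniz rule, $\cA(V_mQ)\prec ra_mL_m^{-1/2}$, and these bounds sum to $O(\sqrt r\,\cN)$. For the same reason, $\cA$ multiplies the bounds on the second and third terms of \eqref{Dformula} by $r^{-1/2}$, and $\cA U=0$.
\end{proof}

From now on, $\xi$ is this vector field.

\begin{lemma}\label{gronwall}
We have $\E(\cN^+)^2\le(1+C/r)\cN^2$.
\end{lemma}

\begin{proof}
By \eqref{dual}, \eqref{Dbound} and Cauchy's formula on the circle $|z-\zeta|=r/2$,
$$r^iD^{(i)}(\zeta)\prec r\cN,\qquad r^{i-1}(U^+-U)^{(i)}(\zeta)\prec\cN/r\qquad(0\le i\le2).$$
This settles the last sum in $\cN^2$. Now let $p\in\{2,3,4\}$, $y_j=u_j/(\lambda_j-\zeta)^p$ and $y_i^+=u_i^+/(\mu_i-\zeta)^p$. Then
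$$y_i^+=(Py)_i+\frac{w_i^*g(\mu_i)}{\mu_i-\zeta},\qquad g(z)=-\frac{D(z)}{(z-\zeta)^{p-1}}-(z-\zeta)\sum_j\frac{w_jy_j}{(\lambda_j-z)^2}.$$
The rational function $g$ vanishes at infinity, so it is the sum of its polar parts:
$$g(z)=\sum_j\frac{w_je_j}{\lambda_j-z}-\sum_{i=0}^{p-2}\frac{D^{(i)}(\zeta)}{i!\,(z-\zeta)^{p-1-i}},\qquad e_j=py_j-\frac{\xi_j}{(\lambda_j-\zeta)^{p-1}}.$$
By \eqref{dual}, $\sum_iw_i^*|\mu_i-\zeta|^{-2}\le1/(r|S(\zeta)|)$. Together with the orthogonality of $O$, this gives
\begin{equation}\label{gbound}
\sum_iw_i^*|g(\mu_i)|^2\lesssim\sum_jw_j|e_j|^2+\frac{r^{3-2p}}{|S(\zeta)|}\max_{i\le2}|r^iD^{(i)}(\zeta)|^2 .
\end{equation}
Let $\mathcal E=\sum_{i,j}P_{ij}|y_i^+-y_j|^2$. Since $P$ is doubly stochastic,
$$|u^+|_p^2+\mathcal E=|u|_p^2+2\Re\sum_i\frac{w_i^*\,\overline{y_i^+}\,g(\mu_i)}{\mu_i-\zeta}.$$
For $j\in J_0$ we have $|\lambda_j-\mu_i|\le3|\mu_i-\zeta|$. Put $W=\sum_{J_0}w_j$, so that $1/W\prec1/r$. From $|y_i^+|^2\le2|y_i^+-y_j|^2+2|y_j|^2$, we get
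$$W\sum_i\frac{w_i^*|y_i^+|^2}{|\mu_i-\zeta|^2}\le18\,\mathcal E+\frac2{r|S(\zeta)|}\sum_jw_j|y_j|^2 .$$
The inequality $2ab\le Wa^2/18+18b^2/W$ then yields
$$|u^+|_p^2\le|u|_p^2+\frac{1}{9r|S(\zeta)|}\sum_jw_j|y_j|^2+\frac{18}W\sum_iw_i^*|g(\mu_i)|^2 .$$
We multiply by $r^3$, $1$ and $n^{-2}$ for $p=4,3$ and $2$ respectively. By \eqref{xibound} and \eqref{gbound}, the last two terms become $\prec\cN^2/r$.
\end{proof}

Let $\chi_0\in C_c^\infty(-1,1)$ be even, with values in $[0,1]$, and equal to one on $[-1/2,1/2]$. Put $\chi(s)=\chi_0(s/r)$.

\begin{lemma}\label{local}
There is a vector field $\tilde\xi$, with $\dv\tilde\xi\prec r^{3/2}\cN$, which has the following property. If $h$ is fixed, $\lambda_j$ has velocity $\chi(\lambda_j)u_j$ and the weights follow $\tilde\xi$, then $\mu_i$ has velocity $\chi(\mu_i)u_i^+$.
\end{lemma}

\begin{proof}
By the Helffer--Sj\"ostrand formula, $\chi(s)=\int\nu(dz)/(s-z)$. Here $\nu$ is carried by $\{|z|\le2r\}$, is symmetric under conjugation, and has density $O(r^{-1}(|\Im z|/r)^q)$ for every $q$. We take
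$$\tilde\xi_j=u_j\chi'(\lambda_j)-\int\frac{D(z)}{S(z)}\,\frac{\nu(dz)}{\lambda_j-z}.$$
If $S(\mu)=0$, then $\sum_jw_j/((\lambda_j-z)(\lambda_j-\mu))=S(z)/(z-\mu)$. The contribution of the integral to the new velocity of $S$ at $\mu$ is therefore $\int D(z)\nu(dz)/(\mu-z)$. By partial fractions, and since $\chi(\lambda_j)\xi_j=0$, it equals
$$\chi(\mu)D(\mu)+\sum_j\frac{w_j\chi(\lambda_j)u_j}{(\lambda_j-\mu)^2}-\sum_j\frac{w_ju_j\chi'(\lambda_j)}{\lambda_j-\mu}.$$
The other contributions cancel the two sums, and $\chi(\mu)D(\mu)$ remains, as required. Next,
$$\dv\tilde\xi=-\theta\sum_j(w_j-1)u_j\chi'(\lambda_j)+\int\left(\theta\,\frac DS\sum_j\frac{w_j-1}{\lambda_j-z}-\frac{\cA D}S+\frac{DS'}{S^2}\right)\nu(dz).$$
The first term is $\prec r^3|u|_4\le r^{3/2}\cN$. By \eqref{Dbound} and $S'(z)\prec1/r$, the integrand is $\prec\sqrt r\,\cN$. The measure $\nu$ absorbs the powers of $r/|\Im z|$ and contributes a factor $r$.
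\end{proof}

\begin{theorem}\label{response}
For every variation $(u,\dot h)$ of $(t,h)$, with $(\chi u)_j=\chi(t_j)u_j$,
$$|\partial_{u,\dot h}G-\partial_{\chi u,0}G|\lesssim r^2\cN(u,\dot h).$$
\end{theorem}

\begin{proof}
Starting from $u^0=u$, we construct at each step the fields $\xi^k$ and $\tilde\xi^k$, and the velocities $u^{k+1}=(u^k)^+$. By Lemma \ref{gronwall}, $\E\,\cN(u^k,\dot h)^2\lesssim\cN(u,\dot h)^2$ for $k\le K$.

The variation $(u,\dot h,\xi^0,\dots,\xi^{K-1})$ moves the row $t^k$ with velocity $u^k$. By Lemma \ref{local}, the variation $(\chi u,0,\tilde\xi^0,\dots,\tilde\xi^{K-1})$ moves it with velocity $\chi u^k$. As $\chi=1$ on the window, $F$ has the same derivative in these two directions. We take expectations and apply \eqref{ibp} to the weights of each step. Since $\dv\xi^k=0$,
$$\partial_{u,\dot h}G-\partial_{\chi u,0}G=-\E\Big[F\sum_{k<K}\dv\tilde\xi^k\Big].$$
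The variables $\dv\tilde\xi^k$ are martingale differences, so the right side is $O((Kr^3)^{1/2}\cN)$.
\end{proof}

In particular, $|\partial_hG|\lesssim r$, so $G$ is Lipschitz in $h$, including across $h=0$.

\section{A rank one path between consecutive dimensions}

Let $\mathcal J$ be $\sqrt n$ times the tridiagonal model of Dumitriu and Edelman \cite{DE} in dimension $N$. Its eigenvalues form a Gaussian beta ensemble. The squares $q_i$ of the first coordinates of its unit eigenvectors are Dirichlet with parameters $\theta$, and are independent of the eigenvalues. Its first diagonal entry is an independent Gaussian variable of variance $n/\theta$.

Let $\E_a$ refer to the eigenvalues $t$ and the weights $q$ of $\mathcal J+ae_1e_1^{T}$. Their law has density $\exp(\theta(a\sum q_it_i-a^2/2)/n)$ with respect to the case $a=0$. We have $dt_i/da=q_i$, and the points $t_i$ sweep disjoint intervals as $a$ varies. By interlacing, the discrepancy is at most $\Delta+1$ for all $a$, except with negligible probability. When $a\to\pm\infty$, one point goes to infinity. The others tend to the spectrum of $\mathcal J$ without its first row and column, which is a Gaussian beta ensemble of $N-1$ points.

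Put $\omega(b)=n+b^2/n$, so that $\int_\R db/\omega(b)=\pi$, and $\Pi(b,x)=N+b(b-x)/n$. For $b$ between $0$ and $a$, define
$$k(a,b,x)=\frac\theta b\exp\Big(-\theta\int_b^a\Pi(s,x)\frac{ds}s\Big),\qquad\Psi_{b,a}(x)=\int_b^ak(a',b,x)\,da'.$$
All integrals are oriented. The next lemma replaces the random velocities $q_i$ by a deterministic smooth field.

\begin{lemma}\label{spike}
For every bounded measurable $H$ and every $i$,
\begin{equation}\label{spikeid}
\int_0^a\E_{a'}[q_iH(t)]\,da'=\int_0^a\E_b[\Psi_{b,a}(t_i)H(t)]\,db.
\end{equation}
For $x$ within distance $2c_0n$ of the bulk, uniformly in $a\in[-\infty,\infty]$,
\begin{equation}\label{Psi}
|\Psi_{b,a}^{(j)}(x)|\lesssim\frac{n^{-j}}{\omega(b)},\qquad\Big|\int_0^a\Big|\Psi_{b,a}(x)-\frac1{\Pi(b,x)}\Big|\,db\Big|\lesssim\frac1n,\qquad\int_\R\frac{db}{\Pi(b,x)}=\frac1{\varrho_N(x)}.
\end{equation}
\end{lemma}

\begin{proof}
The Dirichlet law biased by $Nq_i$ is the law of $sq+(1-s)e_i$, where $s$ is independent of $q$ and has density $N\theta s^{N\theta-1}$ on $[0,1]$. We insert this in the density above and put $b=as$. The result is $\E_a[q_iH]=\int_0^a\E_b[k(a,b,t_i)H]\,db$, which integrates to \eqref{spikeid}. Next,
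$$\Psi_{b,a}(x)=\theta\int_0^{\log(a/b)}\exp\Big(v-\theta\int_0^v\Pi(be^{v'},x)\,dv'\Big)dv.$$
If $x$ is complex and $\Re x$ is within $3c_0n$ of the bulk, then $\Re\Pi(s,x)\gtrsim\omega(s)$, and so $|\Psi_{b,a}(x)|\lesssim1/\omega(b)$. Cauchy's formula gives the first bound. For real $x$ and $v\le1$, we have $\Pi(be^v,x)=\Pi(b,x)(1+O(v))$. Hence
$$|\Psi_{b,a}(x)-1/\Pi(b,x)|\lesssim\big(n^{-1}+(b/a)^{cn}\big)/\omega(b).$$
Since $\omega(b)\ge2|b|$, this gives the second bound. The last integral is elementary.
\end{proof}

We need a cutoff $\Theta(t)\in[0,1]$, equal to one when the discrepancy is at most $2\Delta$, and to zero when it exceeds $4\Delta$. We ask that $|\partial_{t_j}\Theta|\lesssim\mathbf 1_{|t_j|\le10n}$. To get it, one averages the difference of the two counting functions over $[s,s+1]$, and applies a Lipschitz function to the supremum of its modulus over $|s|\le9n$.

\begin{lemma}\label{top}
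Let $x$ be in the bulk and $s_j=t_j-x$. Let $\sigma$, $h\ne0$ and the smooth function $u$ depend only on the points with $|s_j|>r$, and let $\dot h$ be any function of $t$. Suppose that on regular configurations,
$$r^2\cN\big((u(s_j))_j,\dot h\big)+\sup_{[-r,r]}(|u|+r|u'|)\le B,$$
where $B$ is deterministic. Then $|\E_b[\Theta\,\partial_{u,\dot h}G(s,\sigma,h)]|\lesssim B$ for all $b$. One can take $B=O(r)$ for the dilation $(u,\dot h)=(s,0)$ and for $(u,\dot h)=(0,1)$.
\end{lemma}

\begin{proof}
By Theorem \ref{response}, we may replace $\partial_{u,\dot h}$ by $\partial_\varphi=\sum\varphi(t_j)\partial_{t_j}$, where $\varphi=(\chi u)(\cdot-x)$. We set $\varphi=0$ when the bound on $u$ fails. We condition on $q$ and on the points with $|s_j|>r$. The flow of $\varphi$ preserves the order of the points, so $\E_b[\partial_\varphi H]=-\E_b[H\,\Sigma_\varphi]$ for Lipschitz $H$, where
$$\Sigma_\varphi=\sum_i\varphi'(t_i)+\beta\sum_{i<j}\varphi[t_i,t_j]-\frac\theta n\sum_i\varphi(t_i)(t_i-bq_i).$$
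One checks that $\partial_\varphi\Sigma_\varphi=\Sigma_{\varphi\varphi'}-\mathcal I$, with
$$\mathcal I=\sum_i\varphi'(t_i)^2+\beta\sum_{i<j}\varphi[t_i,t_j]^2+\frac\theta n\sum_i\varphi(t_i)^2.$$
Hence $\E_b\Sigma_\varphi^2=\E_b\mathcal I\lesssim B^2$, by Lemma \ref{regular}(a) and rigidity. We take $H=\Theta G$, and note that $\partial_\varphi\Theta=0$ except with negligible probability. For the last assertion, Lemma \ref{regular}(b) gives $U=O(1)$ on $|z-\zeta|\le r/2$, and therefore $\cN\lesssim1/r$ in both cases.
\end{proof}

Along the path, the local density and the field of the distant points change by $O(1/n)$. We let the configuration itself correct for this. Fix smooth even functions $\Gamma$ and $\Upsilon$, supported in $[-2,2]$, with $\Gamma=1$ and $\Upsilon=0$ on $[-1,1]$. We require that all their moments of orders $0,\dots,M_1+1$ vanish, except $\int\Upsilon=2\pi$. Given a bounded parameter $\gamma$, and $s_j=t_j-x$, put
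$$g(s)=\frac{1-\Gamma(s/\ell)}s,\qquad\hat\sigma=\frac1\ell\sum_j\Upsilon(s_j/\ell),\qquad\hat h=\sum_jg(s_j)+\gamma\hat\sigma,$$
$$\hat G_x(t)=G(t-x,\hat\sigma,\hat h),\qquad\Phi_N(a,x)=\E_a[\Theta\,\hat G_x].$$
Neither $\hat\sigma$ nor $\hat h$ depends on the points with $|s_j|\le\ell$. On regular configurations $\hat h\ne0$ almost surely, because $\hat h$ is strictly monotone in each distant point. The principal value of $\int\varrho_N(x+s)\,ds/s$ is $-x/2n$. So Lemma \ref{regular}(c) and its proof give, on regular configurations,
$$\hat\sigma=2\pi\varrho_N(x)+O(\Delta^2/n),\qquad\sum_jg(s_j)=-\frac x{2n}+O(\Delta^2/n).$$
We interpolate linearly between $(\hat\sigma,\hat h)$ and a deterministic pair $(\sigma,0)$. By \eqref{scaling} and Lemma \ref{top},
\begin{equation}\label{frame}
|\Phi_N(0,x)-\E_0G(t-x,\sigma,0)|\lesssim r\Big(\frac{\Delta^2}n+|\sigma-2\pi\varrho_N(x)|+\Big|2\pi\gamma\varrho_N(x)-\frac x{2n}\Big|\Big).
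\end{equation}
The formula defining $\hat G_x$ does not involve $N$. Hence, up to negligible errors,
\begin{equation}\label{ends}
\Phi_N(+\infty,x)=\Phi_N(-\infty,x)=\Phi_{N-1}(0,x).
\end{equation}

\begin{proposition}\label{transport}
For $x$ in the bulk and $a\in[-\infty,\infty]$,
$$\Phi_N(a,x)-\Phi_N(0,x)=-\int_0^a\Psi_{b,a}(x)\,\partial_x\Phi_N(b,x)\,db+O(r^2/n^2).$$
\end{proposition}

\begin{proof}
We may assume that $a$ is finite. The function $\Theta\hat G_x$ is Lipschitz and the eigenvalues have a density. So the left side equals
$$\int_0^a\E_{a'}\Big[\sum_jq_j\,\partial_{t_j}(\Theta\hat G_x)\Big]da'.$$
We split the $j$-th term according to $1=\phi(s_j)+(1-\phi(s_j))$, where $\phi(s)=\chi_0(s/2c_0n)$, and we apply \eqref{spikeid} to the first part. In both parts, the terms in which $\Theta$ is differentiated are negligible.

Suppose that $|s_j|\ge c_0n$. Moving $t_j$ does not change $\hat\sigma$, and it corresponds to $u=e_j$, $\dot h=-1/s_j^2$. Then $\chi u=0$ and $\cN\lesssim1/(ns_j^2)$. Theorem \ref{response} gives $|\partial_{t_j}\hat G_x|\lesssim r^2/(ns_j^2)$. As the points sweep disjoint intervals, the second part is
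$$\lesssim\int_{|s|\ge c_0n}\frac{r^2}{ns^2}\,ds\lesssim\frac{r^2}{n^2}.$$

For the first part, fix $b$ and put $\psi(s)=\omega(b)\phi(s)\Psi_{b,a}(x+s)$, so that $\psi^{(i)}=O(n^{-i})$. Since $\sum_j\partial_{t_j}\hat G_x=-\partial_x\hat G_x$, the constant velocity $\psi(0)$ gives the main term. The remaining velocity is
$$v(s)=\psi(s)-\psi(0)=\psi'(0)s+s^2p(s),\qquad|p^{(i)}(s)|\lesssim n^{-1}(n+|s|)^{-1-i}.$$
It is enough to show that the derivative of $\hat G_x$ along $v$, multiplied by $\Theta$, has expectation $O(r^2/n^2)$ under $\E_b$.

Let $\dot\sigma$ be the derivative of $\hat\sigma$ along $v$, and $e=\psi'(0)+\dot\sigma/\hat\sigma$. By \eqref{scaling}, the derivative of $\hat G_x$ is $\partial_{u,\dot h}G$, with
$$u(s)=s^2p(s)+es,\qquad\dot h=\sum_j\Big(s_j^2p(s_j)g'(s_j)+\psi'(0)(sg)'(s_j)-e\,g(s_j)\Big).$$
In the variable $y=s/\ell$, we have
$$\hat\sigma e=\sum_j\Big(\frac{\psi'(0)}\ell(y\Upsilon)'(y_j)+p(s_j)\,y_j^2\Upsilon'(y_j)\Big),\qquad(sg)'=-\frac{\Gamma'}\ell,\qquad s^2g'=-1+\Gamma-y\Gamma'.$$
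The functions $(y\Upsilon)'$, $y^2\Upsilon'$, $\Gamma'$ and $\Gamma-y\Gamma'$ have vanishing moments of orders $0,\dots,M_1$. By Lemma \ref{regular}(c),
$$e=O(\Delta^2/n^2),\qquad\dot h=-\sum_jp(s_j)+O(\Delta^2/n^2).$$
For the variation $(s^2p,-\sum_jp(s_j))$, Lemma \ref{regular}(b) gives
$$U(z)=\sum_jp(s_j)\Big(\frac{2z}{s_j-z}+\frac{z^2}{(s_j-z)^2}\Big)=O(r/n^2)\qquad(|z-\zeta|\le r/2),$$
and then $\cN\lesssim n^{-2}$. The rest of $(u,\dot h)$ is a combination, with coefficients $O(\Delta^2/n^2)$, of the two variations named in Lemma \ref{top}. Moreover $e$ depends only on the points with $|s_j|\ge\ell$. Since $\Delta^2\le r$, that lemma applies with $B=O(r^2/n^2)$.
\end{proof}

We can now compare the dimensions $n$ and $2n$, after an average over translations. Let $f_n(y)=\E F(\Xi_n-y\sqrt{4-\alpha^2})$, where every line is translated by the same amount. Let $\kappa_0$ be a smooth probability density supported in $[-1/10,1/10]$.

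\begin{proposition}\label{averaged}
We have $\big|\int\kappa_0(y)\big(f_n(\Delta y)-f_{2n}(\sqrt2\,\Delta y)\big)\,dy\big|\lesssim R^2/n$.
\end{proposition}

\begin{proof}
For smooth $\kappa$ supported in the bulk, let $\|\kappa\|_{(m)}=\sum_{j\le m}\Delta^j\|\kappa^{(j)}\|_{L^1}$. For fixed $N$, put
$$E_m=\sup\Big\{\Big|\int\kappa\,\partial_x\Phi_N(b,\cdot)\Big|:\ b\in\R,\ \|\kappa\|_{(m)}\le1\Big\}.$$
Then $E_1\le1/\Delta$. By \eqref{Psi}, multiplication by $\omega(b)\Psi_{b,a}$ is bounded for each of these norms. So Proposition \ref{transport} gives
\begin{equation}\label{step}
\Big|\int\kappa\,\big(\Phi_N(a,\cdot)-\Phi_N(0,\cdot)\big)\Big|\lesssim(E_m+r^2/n^2)\|\kappa\|_{(m)}.
\end{equation}
Applied to $\kappa'$, this becomes
\begin{equation}\label{step2}
\Big|\int\kappa\,\partial_x\big(\Phi_N(a,\cdot)-\Phi_N(0,\cdot)\big)\Big|\lesssim\Delta^{-1}(E_m+r^2/n^2)\|\kappa\|_{(m+1)}.
\end{equation}
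Write $\Psi_b=\Psi_{b,\pm\infty}$, with the sign of $b$. Subtracting the cases $a=\pm\infty$ of Proposition \ref{transport} and using \eqref{ends}, we get
$$\int_\R\Psi_b(x)\,\partial_x\Phi_N(b,x)\,db=O(r^2/n^2).$$
The function $v=\int\Psi_b\,db$ is $\asymp1$, and $v^{(j)}=O(n^{-j})$. We integrate the last identity against $\kappa/v$, and we use \eqref{step2} to replace $\Phi_N(b,\cdot)$ by $\Phi_N(0,\cdot)$. This bounds $\int\kappa\,\partial_x\Phi_N(0,\cdot)$, and one more use of \eqref{step2} gives
$$E_{m+1}\lesssim E_m/\Delta+r^2/n^2.$$
Therefore $E_m\lesssim r^2/n^2$ for $m=2M_1$.

It follows that $Z_N(x)=\int\kappa_0(y)\Phi_N(0,x+\Delta y)\,dy$ satisfies $|Z_N'|\lesssim r^2/n^2$. By \eqref{step} and \eqref{ends}, also $|Z_N-Z_{N-1}|\lesssim r^2/n^2$. We sum these bounds along $x=\alpha\sqrt{n(N-K)}$, for $n+K\le N\le2n+K$, and we get
$$|Z_{n+K}(\alpha n)-Z_{2n+K}(\sqrt2\,\alpha n)|\lesssim r^2/n.$$
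Take $\gamma=\alpha/(2\sqrt{4-\alpha^2})$. We apply \eqref{frame} at the two ends, with $\sigma=\sqrt{4-\alpha^2}$ and $\sigma=\sqrt{2(4-\alpha^2)}$ respectively. Its right side is $O(r(\Delta^2+K)/n)=O(r^2/n)$, and \eqref{corners} concludes the proof.
\end{proof}

\section{Translations of the Hermite corners}

We now remove the average in Proposition \ref{averaged}. In this section $F$ depends only on the points of $(-R,R)$. We put $N=n+K$ and $x_0=\alpha n$. Let $P=1/\varrho_N(x_0)$ be the mean spacing, and $A=\log(c_0n/r)$.

\begin{lemma}\label{analytic}
There is a holomorphic function $\tilde f$ on $\{|y|\le\Delta\}$ such that $\tilde f-f_n$ is negligible on the real axis and, for real $y$ and $s$,
$$|\tilde f(y+is)|\le e^{s^2\overline W/2},\qquad\overline W=\frac{\beta\pi^2}{P^2A}+O(A^{-2}).$$
\end{lemma}

\begin{proof}
Center the rows $t^0,\dots,t^K$ at $x_0$, and let $\nu_0,\dots,\nu_K$ be their counting measures. By the Dixon--Anderson formula \cite{For,GS}, their joint density on interlacing arrays is proportional to
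$$e^{-\theta\sum_j(t_j^0+x_0)^2/2n}\,V(t^0)V(t^K)\prod_{0<k<K}V(t^k)^{2-2\theta}\prod_{k<K}\prod_{i,j}|t_i^k-t_j^{k+1}|^{\theta-1}.$$
Let $\psi(s)=A^{-1}\int_r^{c_0n}\chi_0(s/L)\,dL/L$. This function equals one on $[-r/2,r/2]$. For real $|y|\le\Delta$, the map $s\mapsto s+y\psi(s)$ is a diffeomorphism, and it preserves the interlacing. We use it as a change of variables on all the rows, and we get $f_n(y)=\E[F(\Xi_n)e^{W(y)}]$. The function $W$ is real on the real axis and holomorphic for $|y|\le\Delta$, and $\E e^{W(y)}=1$ for real $y$. Put
$$q(s,s')=\Big(\frac{\psi[s,s']}{1+y\psi[s,s']}\Big)^2,\qquad Q(\nu)=\iint q\,d\nu\,d\nu.$$
With $m_0=m_K=1/2$ and $m_k=\theta$ otherwise, the density gives
$$-W''=\frac\theta2\big(Q(\nu_0)+Q(\nu_K)\big)+\frac{1-\theta}2\sum_{k<K}Q(\nu_k-\nu_{k+1})+\sum_km_k\int q(s,s)\,d\nu_k+\frac\theta n\int\psi^2d\nu_0.$$
Let $\cG$ be the event that the two extreme rows have discrepancy at most $C\Delta$, with $C$ large. We define $\tilde f(y)=\E[F(\Xi_n)e^{W(y)}\mathbf 1_\cG]$. Undoing the change of variables shows that $\tilde f-f_n$ is negligible for real $y$.

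We estimate $W''$ on $\cG$. Let $\br s=r+|s|$. The function $\psi$ is even, and $|\psi^{(j)}(s)|\lesssim A^{-1}\br s^{-j}$ for $j\ge1$. So for $\br{s'}\le\br s$ and $i,j\in\{0,1\}$,
$$|\partial_s^i\partial_{s'}^jq|\lesssim A^{-2}\big(1+\log(\br s/\br{s'})\big)^2\br s^{-2-i}\br{s'}^{-j}.$$
By interlacing, the distribution function of $\nu_k-\nu_{k+1}$ is bounded by one. Thus $|Q(\nu_k-\nu_{k+1})|\le\iint|\partial_s\partial_{s'}q|\lesssim(Ar)^{-2}$. We also have $\int|q(s,s)|\,d\nu_k\lesssim1/(A^2r)$ and $\int\psi^2d\nu_0\lesssim n/A^2$. Since $K\le r$, all the terms of $W''$ but the first are $O(A^{-2})$.

In $Q(\nu_0)$ and $Q(\nu_K)$, we first replace the measures by the semicircle densities, and $q$ by $\psi[s,s']^2$. This costs $O(\Delta/r)$. We then replace the densities by $1/P$. The cost is
$$\lesssim\iint_{\br{s'}\le\br s}\psi[s,s']^2\min(1,\br s/n)\,ds\,ds'\lesssim A^{-2},$$
where for $|s|>n$ we use $\psi(s)=0$ and $\int\psi^2\lesssim n/A^2$. Finally, the Fourier transform satisfies $A\hat\psi(v)=|v|^{-1}\int_{r|v|}^{c_0n|v|}\hat\chi_0$, and $\int_0^\infty\hat\chi_0=\pi$. Hence
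$$\iint\psi[s,s']^2\,ds\,ds'=\int|v|\,|\hat\psi(v)|^2dv=\frac{2\pi^2}A+O(A^{-2}).$$
So $|W''|\le\overline W$ on $\cG$. As $W'(y)$ is real for real $y$, we get $\Re W(y+is)\le W(y)+s^2\overline W/2$.
\end{proof}

\begin{proposition}\label{oscillation}
For real $|y|\le\Delta/2$, we have $|f_n(y)-f_n(0)|\lesssim R^2/n+(R/n)^{2/\beta}$.
\end{proposition}

\begin{proof}
We first show that $f_n$ is almost $P$-periodic. Take $\sigma=2\pi/P$ and $\gamma=x_0/(2n\sigma)$. After a dilation of $F$ by a factor $1+O(K/n)$, which still gives a test function, we have $f_n(y)=\E_0G(t-x_0-y,\sigma,0)$. By \eqref{frame},
$$f_n(y)=\Phi_N(0,x_0+y)+O(r\Delta^2/n)\qquad(|y|\le2\Delta).$$
Let $\varphi\in C_c^\infty(-\Delta,\Delta)$ and $\|\varphi\|=\sum_{j\le2}\|\varphi^{(j)}\|_{L^1}$. Put $\tau(a)=\int_0^adb/\Pi(b,x_0)$, and for bounded $y$,
$$g(\tau(a),y)=\int\varphi(s)\Phi_N(a,x_0+y+s)\,ds.$$
Proposition \ref{transport}, \eqref{Psi} and an integration by parts in $s$ give
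$$g(\tau,y)=g(0,y)-\int_0^\tau\partial_yg(\tau',y)\,d\tau'+e(\tau,y),\qquad|e|+|\partial_ye|\lesssim\frac\Delta n\|\varphi\|.$$
Thus $(\partial_\tau+\partial_y)(g-e)=-\partial_ye$, and $g(\tau,y)=g(0,y-\tau)+O(\Delta\|\varphi\|/n)$. Now $\tau(+\infty)-\tau(-\infty)=P$, so \eqref{ends} implies
$$\Big|\int\varphi(s)\big(f_n(s+P)-f_n(s)\big)ds\Big|\lesssim\frac{r\Delta^2}n\|\varphi\|.$$
By Lemma \ref{analytic} and Cauchy's formula, each derivative of $\tilde f$ is $O(1)$ on $[-\Delta+1,\Delta-1]$. We take for $\varphi$ a mollifier of width $1/\Delta$ whose centered moments of orders $1,\dots,M_1$ vanish. We get $|\tilde f(y+P)-\tilde f(y)|\lesssim r\Delta^4/n$ for $|y|\le2\Delta/3$.

Let $\varpi\in C_c^\infty$ satisfy $\sum_m\varpi(y+mP)=1$, and put $p(y)=\sum_m(\varpi\tilde f)(y+mP)$. This function is $P$-periodic, each of its derivatives is $O(1)$, and $|p-\tilde f|\lesssim r\Delta^5/n$ on $[-\Delta/2,\Delta/2]$. Its Fourier coefficients therefore satisfy
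$$p_k=\frac1{\sqrt{2\pi\Delta}}\int_{-\Delta/2}^{\Delta/2}\tilde f(y)\,e^{-2\pi iky/P-y^2/2\Delta}\,dy+O(r\Delta^5/n).$$
For $k\ne0$, we move the contour by $2\pi/(P\overline W)=O(\log n)$, in the imaginary direction in which $e^{-2\pi iky/P}$ decreases. The vertical sides are negligible, and we obtain
$$|p_k|\lesssim\exp\Big(-(2|k|-1)\frac{2\pi^2}{P^2\overline W}\Big)+\frac{r\Delta^5}n,\qquad\frac{2\pi^2}{P^2\overline W}=\frac{2A}\beta+O(1).$$
We sum this over $0<|k|\le\Delta$. The other coefficients have a negligible sum, by the smoothness of $p$. Hence $|p-p_0|\lesssim(r/n)^{2/\beta}+r\Delta^6/n$, and $\Delta^6\le r$.
\end{proof}

\section{Distance between the Hermite corners and the bead process}

We need one more lemma, which shows that the oscillation bounded above is really present. Its proof is the change of variables method of \cite{Joh,BLS}, continued to an imaginary parameter. Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-1/2]$ and to $1$ on $[1/2,\infty)$.

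\begin{lemma}\label{phase}
Let $H$ be the sum of $\vartheta(s/R)$ over the points $s$ of the line $0$ of $\Xi_n$. Then $|\E e^{2\pi iH}|\asymp(R/n)^{2/\beta}$.
\end{lemma}

\begin{proof}
Let $y_j=\lambda_j^{(n)}/\sqrt n$, and let $\rho$ be the semicircle law on $[-2,2]$. Then $H=\sum\varphi(y_j)$, where $\varphi(y)=\vartheta((y-\alpha)/\eta)$ and $\eta\asymp R/n$. Define
$$\psi(y)=\frac1\pi\int_{-2}^2\frac{\varphi[y,z]}{\sqrt{4-z^2}}\,dz.$$
Then
\begin{equation}\label{master}
y\psi(y)-2\int\psi[y,z]\,d\rho(z)=\varphi(y)+\text{constant}.
\end{equation}
Indeed, for the Chebyshev polynomial $\varphi=2T_k(y/2)$ we have $\psi=U_{k-1}(y/2)$, and \eqref{master} reads $yU_{k-1}-2U_{k-2}=2T_k$. The general case follows by approximation.

We differentiate \eqref{master} and integrate it against $\psi\,d\rho$. Using the relation $\iint f[y,z]\,d\rho\,d\rho=\int yf\,d\rho$ with $f=\psi\psi'$, we get
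$$Q:=\int\varphi'\psi\,d\rho=\int\psi^2d\rho+\iint\psi[y,z]^2d\rho\,d\rho.$$
On the support of $\varphi'$, we have $\psi=\log(1/\eta)/(\pi\sqrt{4-\alpha^2})+O(1)$. So $Q=\log(1/\eta)/2\pi^2+O(1)$. Let $\br y=\eta+|y-\alpha|$. The definition of $\psi$ gives $|\psi|\lesssim\log n$ and $|\psi^{(j)}(y)|\lesssim\br y^{-j}$ for $j\ge1$. Consequently, for $\br z\le\br y$,
$$|\partial_y^i\partial_z^j\psi[y,z]|\lesssim\br y^{-1-i}\br z^{-j}\log n.$$

The change of variables $y_j\mapsto y_j+x\psi(y_j)/n$ produces the factor $e^{W(x)}$, where
$$W(x)=\theta\sum_{i,j}\log\Big(1+\frac{x\psi[y_i,y_j]}n\Big)+(1-\theta)\sum_j\log\Big(1+\frac{x\psi'(y_j)}n\Big)-\theta\sum_j\Big(xy_j\psi(y_j)+\frac{x^2\psi(y_j)^2}{2n}\Big).$$
Let $H_m(x)$ be the Taylor polynomial of degree $m$, in $x$, of $\sum_j\varphi(y_j+x\psi(y_j)/n)$. Let $\cG$ be the event that the discrepancy is at most $2\Delta$ and all $|y_j|\le3$. By \cite[Theorem 2.4]{BEY}, it fails with negligible probability, both before and after the change of variables.

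On $\cG$, for complex $|x|\le4\pi/\theta$, we expand the logarithms and we write the counting measure as $n\rho$ plus a fluctuation. We use \eqref{master} for the term which is linear in $x$ and in the fluctuation. In the other terms, we integrate the fluctuation by parts. Up to errors $O(\Delta^2(\log n)^C/R)=o(1)$, we find
$$W(x)=-\theta x\Big(H-n\int\varphi\,d\rho\Big)+(1-\theta)x\int\psi'd\rho-\frac{\theta x^2Q}2,\qquad H_m(x)=H+xQ.$$
Consider the holomorphic function $I(x)=\E[\mathbf 1_\cG\,e^{W(x)+2\pi iH_m(x)}]$. At $x=2\pi i/\theta$ the variable $H$ cancels, and
$$|I(2\pi i/\theta)|=(1+o(1))\,e^{-2\pi^2Q/\theta}\asymp\eta^{2/\beta}.$$
The same expansion and $\E e^{W(\Re x)}=1$ give $|I(x)|\le n^C$ on the disc, with $C$ independent of $m$. Given $D$, we can choose $m$ so that $I(x)-\E e^{2\pi iH}=O(n^{-D})$ on the real diameter. By the two constants theorem in the upper half-disc, this difference is $O(n^{C-cD})$ at $2\pi i/\theta$. We take $D$ large.
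\end{proof}

\begin{theorem}\label{main}
Let $\beta>0$, $\alpha_0\in(0,2)$ and $\epsilon>0$. There are $c,C>0$ and $n_0$ such that for $n\ge n_0$, $|\alpha|\le\alpha_0$ and $n^\epsilon\le R\le\sqrt n$,
$$c\left(\frac{R^2}{n}+\Big(\frac Rn\Big)^{2/\beta}\right)\le d_n(R)\le C\left(\frac{R^2}{n}+\Big(\frac Rn\Big)^{2/\beta}\right).$$
For any sequence $R_n\ge1$, we have $d_n(R_n)\to0$ if and only if $R_n/\sqrt n\to0$. If $R_n/\sqrt n\to\infty$, then $d_n(R_n)\to1$.
\end{theorem}

\begin{proof}
We may assume $\epsilon\le1/4$, and we begin with the upper bound. Let $F$ be a test function of the window $(-R,R)\times\{0,\dots,K\}$. Put $n_j=2^jn$ and $R_j=\max(R,n_{j+1}^\epsilon)$, so that $R_j\le\sqrt{n_j}$ and $R_j\le2^{(j+1)\epsilon}R$. We apply Proposition \ref{averaged} to $(n_j,R_j)$, and Proposition \ref{oscillation} to $(n_j,R_j)$ and $(n_{j+1},R_j)$. This gives
$$|\E F(\Xi_{n_j})-\E F(\Xi_{n_{j+1}})|\lesssim R_j^2/n_j+(R_j/n_j)^{2/\beta}.$$
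These terms sum to $O(R^2/n+(R/n)^{2/\beta})$. By the theorem of \cite{NV}, $\E F(\Xi_{n_j})\to\E F(\cB)$. Every measurable function of the window with modulus at most one is an $L^1$ limit of such test functions, under the sum of the two laws. The upper bound follows.

The variable $e^{2\pi iH}$ of Lemma \ref{phase} is a function of the points in the window, since every other point adds an integer to $H$. Let $m=n^j$, where $j>2+2/\beta$ is a fixed integer. We apply the lemma and the upper bound to $(m,R)$, with $\epsilon/j$ in place of $\epsilon$. They show that this function has expectation $o((R/n)^{2/\beta})$ under $\cB$. The lemma for $(n,R)$ then gives
\begin{equation}\label{lower1}
d_n(R)\gtrsim(R/n)^{2/\beta}.
\end{equation}

For the other term, we look at the line $K$. In $\cB$ it is a $\Sine$ process. In $\Xi_n$ it is the line $0$ of $\Xi_{n+K}$, taken at the energy $\alpha\sqrt{n/(n+K)}$ and divided by $1+e$, where
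$$(1+e)^2=1+\frac{4K}{n(4-\alpha^2)},\qquad e\asymp R/n.$$
Fix $\varphi\in C_c^\infty(-1/2,1/2)$ with $\int\varphi=2\pi$. Let $L=\delta R$, where $\delta>0$ is a small constant. For the points $s_j$ of $\Sine$, put
$$X_v=\sum_j\varphi\Big(\frac{s_j}{(1+v)L}\Big),\qquad M(v)=\E e^{iX_v}.$$
By the upper bound for the window of size $L$, with $\epsilon/2$ in place of $\epsilon$,
$$2d_n(R)\ge|M(e)-M(0)|-C\big(\delta^2R^2/n+(R/n)^{2/\beta}\big).$$
We use two known facts about $\Sine$. First, a linear statistic of a smooth compactly supported function, dilated by a factor going to infinity and centered, converges in law to a Gaussian variable \cite{Leb}, \cite[Theorem 1.10]{Lam}. So $|M(0)|\gtrsim1$. Second, the number of points in an interval of length $x$ has variance $O(\log(2+x))$ \cite{NV2}. So the linear statistic $\partial_vX_v$, whose mean is $L$, has variance $O(\log n)$. Hence $M'=iLM+O(\sqrt{\log n})$, and
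$$M(e)=e^{iLe}M(0)+O(e\sqrt{\log n}).$$
Since $Le=O(\delta)$, we get $|M(e)-M(0)|\gtrsim\delta R^2/n$. For $\delta$ small enough, this gives $d_n(R)\ge cR^2/n-C(R/n)^{2/\beta}$. Together with \eqref{lower1}, it proves the lower bound.

The criterion for $d_n(R_n)\to0$ follows, because $d_n(R)$ is nondecreasing in $R$. Finally, suppose that $R_n/\sqrt n\to\infty$. We repeat the last comparison on the line $K=\lfloor B\sqrt n\rfloor$, with $L=\delta\sqrt n$ and $B$ fixed. The means of $X_e$ and $X_0$ differ by $Le\asymp B\delta$, and their fluctuations have the same Gaussian limit. We let $n\to\infty$ and then $B\to\infty$, and we obtain $\liminf d_n(R_n)\ge1-C\delta^2$. Since $\delta$ is arbitrary, $d_n(R_n)\to1$.
\end{proof}

\end{document}
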